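\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem*{Thm*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F_2}

\begin{document}

\begin{center}
{\LARGE\bf Trees and ribbons in the three-dot system:\\[1ex] a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $\FF$ be the field with two elements. Ledrappier's three-dot system
\cite{Le} is the compact space
$$X=\{x\in\FF^{\ZZ^2}\mid x_{k,l}+x_{k+1,l}+x_{k,l+1}=0
\text{ for all }k,l\},$$
on which $\ZZ^2$ acts through the shifts $(Tx)_{k,l}=x_{k+1,l}$ and
$(Sx)_{k,l}=x_{k,l+1}$.

Describing its invariant measures is a symbolic counterpart of Furstenberg's
$\times2,\times3$ problem. Quint \cite{Qu} showed that the ergodic measures
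without atoms fall into two classes, according to the shape of a forest drawn
on their typical orbits. The purpose of this note is to derive his theorem from
the inclusion--exclusion formula for two sets.

The forest is built as follows. Put $Y=\{x\in X\mid x_{0,0}=1\}$. For $x\in Y$,
the defining relation places exactly one of $Tx$, $Sx$ in $Y$; call it
$\sigma(x)$. The \emph{$\sigma$-components} are the classes of the equivalence
relation on $Y$ given by ``$\sigma^p(x)=\sigma^q(y)$ for some $p,q\geq0$''.
Each of them lies in one $\ZZ^2$-orbit. A \emph{$\sigma$-ancestor} of $x$ is a
point $y$ such that $\sigma^n(y)=x$ for some $n\geq1$, and $Z\subset Y$ is the
set of points with infinitely many $\sigma$-ancestors. The words \emph{orbit}
and \emph{invariant} always refer to the action of $\ZZ^2$.

\begin{Thm*}[Quint]
Every invariant ergodic Borel probability measure $\mu$ on $X$ without atoms
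satisfies exactly one of the following.
\begin{enumerate}
\item[(i)] $\mu(Z)=0$, and there is an invariant Borel set $B$ of measure $1$
such that, for each $x\in Y\cap B$, all the points of $Y$ in the orbit of $x$
lie in the $\sigma$-component of $x$.
\item[(ii)] $\mu(Z)>0$, and there is an invariant Borel set $B$ of measure $1$
such that:
\begin{enumerate}
\item[(a)] the $\sigma$-component of each $x\in Y\cap B$ meets $Z$;
\item[(b)] each $x\in Z\cap B$ has exactly one $\sigma$-preimage in $Z$;
\item[(c)] for each $x\in Y\cap B$ and each $\sigma$-component $C$ in the orbit
of $x$, exactly one $k\in\ZZ$ satisfies $T^kS^{-k}x\in Z\cap C$; the set
$\{k\in\ZZ\mid T^kS^{-k}x\in Z\}$ is unbounded above and below, and so the
orbit of $x$ carries infinitely many $\sigma$-components.
\end{enumerate}
\end{enumerate}
\end{Thm*}

These are the \emph{tree} and \emph{ribbon} types of \cite{Qu}, where an example
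of each is given.

Our proof uses the fact that $\sigma$ preserves the measure of a set as long as
it does not merge its points, and loses exactly the measure that it merges. In
Section~\ref{ancestors} we apply this to $Z$: since $\sigma(Z)=Z$, almost
nothing is merged there. In Section~\ref{components} we consider the
$\sigma$-components that miss $Z$, and apply it to their end points on the
antidiagonals. These points are never merged, yet the measure of their images
tends to $0$, so they form a null set. As trajectories do not cross, such a
component must then absorb all the others. Section~\ref{proof} assembles the
theorem.

The proof in \cite{Qu} combines a Burton--Keane count \cite{BK}, the ergodic
theorem, a second count for extremal points, and a recurrence argument bounding
the components on antidiagonals. Chaika and Krishnan \cite{CK} obtained the same
dichotomy for stationary coalescing walks on $\ZZ^2$, using density estimates
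and again the Burton--Keane argument. Garcia-Sanchez \cite{GS} extended it to
stationary planar forests, by Burton--Keane arguments and planar topology. The
closest work in method is the classification of point-shifts and vertex-shifts
by Baccelli, Haji-Mirsadeghi and Khezeli \cite{BH,BHK}, which rests on mass
transport, a lemma on finite covariant subsets, and a case analysis of the sizes
of generations.

Several ingredients below come from these papers. Lemma~\ref{loss} is an
elementary case of mass transport, and Proposition~\ref{nomerge} is an instance
of the remark in \cite{BH} that a surjective point-shift is injective. Formula
\eqref{Zformula} appears in \cite{BH,CK}, and the non-crossing property is used
in \cite{Qu,CK}. Lemma~\ref{ends} is a two-sided version of the fact, proved in
\cite{BH,BHK}, that an infinite component with no bi-infinite path has infinite
generations. What we add is the direct proof of that lemma, which makes the
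counting arguments, the ergodic theorem and the general classification
unnecessary. No result of these papers is assumed.

\section{The $\sigma$-ancestors}
\label{ancestors}

We fix a measure $\mu$ as in the theorem. For $A\subset Y$, let $A_2$ be the set
of points that have two $\sigma$-preimages in $A$. The aim of this section is
the following statement.

\begin{Prop}\label{nomerge}
The set $Z_2$ is $\mu$-null.
\end{Prop}

We first dispose of periodic points. This standard step, implicit in \cite{Qu},
allows us to treat orbits as copies of $\ZZ^2$.

\begin{Lem}\label{free}
Only countably many points of $X$ have a nontrivial stabilizer.
\end{Lem}

\begin{proof}
On the $\FF$-vector space $X$ we have $S=1+T$. Suppose that $T^aS^bx=x$ with
$(a,b)\neq(0,0)$, and take $m\geq|a|+|b|$. Then $P(T)x=0$, where
$$P(t)=t^{m+a}(1+t)^{m+b}-t^m(1+t)^m$$
is nonzero by unique factorization in $\FF[t]$. Hence $\FF[T]x$ is finite. The
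injective maps $T$ and $S$ send this set into itself, so they permute it, and
the orbit of $x$ is finite. Thus $x$ is doubly periodic, and there are only
countably many such configurations.
\end{proof}

As $\mu$ has no atoms, these points form an invariant null set. \emph{We remove
it from $X$, $Y$ and $Z$, keeping the same notation, so that the action is now
free.}

A point of $\sigma^{-n}(x)$ has the form $T^{-k}S^{-l}x$ with $k,l\geq0$ and
$k+l=n$. The sets $\sigma^{-n}(x)$ are therefore finite and pairwise disjoint,
and $x\in Z$ if and only if infinitely many of them are nonempty. Since the sets
$\sigma^n(Y)$ decrease, this means that
\begin{equation}\label{Zformula}
Z=\bigcap_{n\geq0}\sigma^n(Y).
\end{equation}
Moreover, the ancestors of $x$ are its preimages, of which there are at most
two, together with their ancestors. So $x$ lies in $Z$ if and only if one of its
preimages does:
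\begin{equation}\label{onto}
\sigma(Z)=Z.
\end{equation}

\begin{Lem}\label{loss}
If $A\subset Y$ is Borel, so are $\sigma(A)$ and $A_2$, and
$$\mu(\sigma(A))=\mu(A)-\mu(A_2).$$
\end{Lem}

\begin{proof}
Split $A$ into the Borel sets $A_T=A\cap T^{-1}Y$ and $A_S=A\cap S^{-1}Y$, on
which $\sigma$ equals $T$ and $S$ respectively. Then $\sigma(A)=TA_T\cup SA_S$
and $A_2=TA_T\cap SA_S$, while $\mu(TA_T)+\mu(SA_S)=\mu(A)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nomerge}]
The set $Z$ is Borel by \eqref{Zformula} and Lemma~\ref{loss}. Take $A=Z$ in
that lemma and use \eqref{onto}.
\end{proof}

\section{The $\sigma$-components}
\label{components}

We now turn to the components that contain no point of $Z$.

\begin{Prop}\label{absorb}
There is an invariant Borel set $B_0$ of measure $1$ such that every
$\sigma$-component $C\subset B_0$ disjoint from $Z$ contains all the points of
$Y$ in its orbit.
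\end{Prop}

Put $R=TS^{-1}$, and give the point $R^kS^nx$ of the orbit of $x$ the
coordinates $(k,n)$. The points with a given $n$ form a \emph{row}, at height
$n$, which we order from left to right by $k$. Another choice of $x$ only
translates these coordinates. Since $T=RS$, the map $\sigma$ sends a point
$(k,n)$ of $Y$ to $(k,n+1)$ or to $(k+1,n+1)$. Consequently, for $y,z\in Y$:
\begin{enumerate}
\item[(R1)] $y$ and $z$ lie in the same row and the same component if and only
if $\sigma^n(y)=\sigma^n(z)$ for some $n\geq0$;
\item[(R2)] if $y\leq z$ in a row, then $\sigma(y)\leq\sigma(z)$ in the next
row.
\end{enumerate}
Indeed, (R1) holds because each step raises the height by one, and (R2) because
$k<k'$ implies $k+1\leq k'$.

Let $W$ be the union of the components disjoint from $Z$. By \eqref{onto}, it is
the Borel set $Y\setminus\bigcup_{n\geq0}\sigma^{-n}(Z)$. Let $E^+$
(resp.\ $E^-$) be the set of those $y\in W$ which are the rightmost
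(resp.\ leftmost) point of their component in their row. By (R1),
$$E^\pm=W\setminus\bigcup_{k\geq1,\ n\geq0}
\{y\in Y\cap R^{\mp k}Y\mid\sigma^n(y)=\sigma^n(R^{\pm k}y)\},$$
so these sets are Borel as well.

\begin{Lem}\label{ends}
The sets $E^+$ and $E^-$ are $\mu$-null.
\end{Lem}

\begin{proof}
Let $E$ be either of them. A component has at most one point of $E$ in each row,
so, by (R1), every $\sigma^n$ is injective on $E$. Thus $\sigma$ is injective on
every $\sigma^n(E)$, and Lemma~\ref{loss} shows that $\mu(\sigma^n(E))$ does not
depend on $n$. As $E\subset W$, the set $\sigma^n(E)$ misses $Z$. By
\eqref{Zformula},
\[
\mu(E)=\mu(\sigma^n(E))\leq\mu(\sigma^n(Y)\setminus Z)
\xrightarrow[n\to\infty]{}0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{absorb}]
Let $B_0$ be the union of the orbits that avoid $E^+\cup E^-$. It is Borel and
has measure $1$, by Lemma~\ref{ends} and because $\ZZ^2$ is countable.

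Let $C\subset B_0$ be a component disjoint from $Z$, and let $y\in Y$ belong to
the same orbit. Since $\sigma(C)\subset C$, the component $C$ meets all
sufficiently high rows. Replacing $y$ by some $\sigma^m(y)$, which does not
change its component, we may assume that $C$ meets the row of $y$. In this row
$C$ has neither a leftmost nor a rightmost point, so there are $u,v\in C$ with
$u\leq y\leq v$. By (R1), $\sigma^n(u)=\sigma^n(v)$ for some $n$. By (R2),
$\sigma^n(y)$ is this same point. Hence $y\in C$.
\end{proof}

\section{Proof of the theorem}
\label{proof}

Statements (i) and (ii) are incompatible, so it remains to construct $B$ for
each value of $\mu(Z)$.

\begin{proof}[Proof when $\mu(Z)=0$]
Let $B$ be the union of the orbits in $B_0$ that avoid $Z$. It is an invariant
Borel set of measure $1$, and Proposition~\ref{absorb} applies to every
component in $B$. This is (i).
\end{proof}

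\begin{proof}[Proof when $\mu(Z)>0$]
Let $F^\pm=Z\setminus\bigcup_{k\geq1}R^{\mp k}Z$ be the set of rightmost
(resp.\ leftmost) points of $Z$ in their rows. The sets $R^kF^+$, $k\in\ZZ$, are
pairwise disjoint and have equal measure, so $\mu(F^+)=0$; this is Poincar\'e's
recurrence argument. Likewise $\mu(F^-)=0$.

Let $B$ be the union of the orbits in $B_0$ that meet $Z$ and avoid
$Z_2\cup F^+\cup F^-$. By ergodicity almost every orbit meets $Z$. Together with
Proposition~\ref{nomerge}, this shows that the invariant Borel set $B$ has
measure $1$. Fix $x\in Y\cap B$, and let $O$ be its orbit.

(a) By Proposition~\ref{absorb}, a component in $O$ disjoint from $Z$ would
contain $Y\cap O$, and with it the nonempty set $Z\cap O$. This is absurd.

(b) A point of $Z\cap O$ has at least one preimage in $Z$ by \eqref{onto}, and
at most one because $O$ avoids $Z_2$.

(c) By \eqref{onto} and (b), $\sigma$ restricts to a bijection of $Z\cap O$,
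which raises the height by one. Let $C$ be a component in $O$. Starting from a
point of $Z\cap C$, given by (a), and iterating this bijection or its inverse,
we reach a point of $Z\cap C$ in the row of $x$. Two such points have the same
image under some $\sigma^n$ by (R1), hence are equal. As the action is free,
exactly one integer $k$ satisfies $R^kx\in Z\cap C$. The components in $O$ are
thus in bijection with the set $\{k\in\ZZ\mid R^kx\in Z\}$. This set is
nonempty, and it has no largest or smallest element because $O$ avoids
$F^+\cup F^-$. It is therefore unbounded above and below, and there are
infinitely many components.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BH} F. Baccelli, M.-O. Haji-Mirsadeghi, Point-shift foliation of a
point process, arXiv:1601.03653.

\bibitem{BHK} F. Baccelli, M.-O. Haji-Mirsadeghi, A. Khezeli, Eternal family
trees and dynamics on unimodular random graphs, arXiv:1608.05940.

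\bibitem{BK} R. M. Burton, M. Keane, Density and uniqueness in percolation,
{\em Comm. Math. Phys.} {\bf 121} (1989), 501--505.

\bibitem{CK} J. Chaika, A. Krishnan, Stationary coalescing walks on the lattice,
arXiv:1612.00434.

\bibitem{GS} T. Garcia-Sanchez, Connected components and topological ends of
stationary planar forests, arXiv:2604.04672.

\bibitem{Le} F. Ledrappier, Un champ markovien peut \^etre d'entropie nulle et
m\'elangeant, {\em C. R. Acad. Sci. Paris S\'er. A} {\bf 287} (1978), 561--563.

\bibitem{Qu} J.-F. Quint, Percolation sur le syst\`eme \`a trois points,
arXiv:0709.0239.

\end{thebibliography}

\end{document}
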